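# A container-free proof of Tran's bounds on the Erdős–O'Neil Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran determined the logarithm of the Erdős–O'Neil Ramsey number $f_{s+t-2}(n,s,t)$ up to a constant factor for $2\le s\le t\le \log n/(120\log\log n)$. His proof uses an efficient hypergraph container theorem and a supersaturation theorem. We replace both by a half-page estimate for the derivative of the probability that a random graph is $K_r$-free. The proof also improves the constants and extends the range to $t\le\frac13\log n$.

## 1. Introduction

Throughout, $\log$ is to base 2 and $[n]=\{1,\dots,n\}$.

For $n\ge k\ge s,t\ge2$, let $f_k(n,s,t)$ be the least $N$ with the following property. In every red–blue colouring of the $k$-subsets of $[N]$, there is an $n$-set such that either each of its $s$-subsets lies in a red $k$-set, or each of its $t$-subsets lies in a blue $k$-set.

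### Previous results

Erdős and O'Neil [7] introduced these numbers. For $k=s+t-2$ and large $n$, they proved $2^{-\binom k2}n<\log f_k(n,s,t)<2n$. The main theorem of Tran [11, Theorem 1.1] closes the gap: for large $n$ and $2\le s\le t\le\log n/(120\log\log n)$,
$$
2^{\frac n{32t}\log(2et/s)}\le f_{s+t-2}(n,s,t)\le 2^{\frac{4n}t\log(2et/s)}. \tag{1}
$$

The difficulty is in the lower bound. One needs to know that $G(n,p)$ is $K_r$-free with probability at most $(1-p)^{\Omega(n^2/r)}$, where $r$ grows with $n$. Even for $p=1/2$, Janson's inequality gives $r^4$ in place of $r$. This was noted by Alon, Bucić and Sudakov [1], who treated the graph form of the problem for fixed $s=t$ using the typical structure of $K_r$-free graphs.

Tran obtains the estimate from the efficient container theorem of Balogh and Samotij [4] and a supersaturation theorem from [3]. Efficient container lemmas have since been simplified by Campos and Samotij [6] and strengthened by Campos and Cheng [5]. A proof through these results still has to establish a general container lemma, apply it to the hypergraph of cliques, and bound the containers by supersaturation.

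### What is new

We prove the required estimate directly, with none of those steps.

**Lemma 1.** *Let $r\ge2$, $0<p<1$ and $n\ge4r^3(2/p)^r$. Then*
$$
\mathbb P\big(G(n,p)\text{ is }K_r\text{-free}\big)\le(1-p)^{n^2/(8r)}.
$$

The proof uses only symmetry, linearity of expectation and differentiation in $p$. It leads to the following theorem.

**Theorem 2.** *If $2\le s\le t$ and $n\ge4t^35^t$, then*
$$
\Big(\frac{2et}s\Big)^{n/(24t)}<f_{s+t-2}(n,s,t)\le\Big(\frac{2et}s\Big)^{3n/t}.
$$

For large $n$, the hypothesis holds whenever $t\le\frac13\log n$. Thus Theorem 2 contains (1), with better constants and a wider range. The only result used without proof is the Erdős–Szekeres bound [8]: every graph on at least $\binom{a+b}a$ vertices has a clique of size $a+1$ or an independent set of size $b+1$.

### Sources of ideas

The use of minimal completions in the proof of Lemma 1 comes from the minimal fragments of Park and Pham [9]. Step 1 below was suggested by a switching lemma in [5, Lemma 3.3], credited there to ChatGPT, which compares large fragments with fragments of size one. We work with vertex sets, so that symmetry replaces the switching. We then insert the comparison into the Margulis–Russo formula [10], instead of using it to build containers.

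The deduction of Theorem 2 from Lemma 1 follows the outline of [11] and [1], and is given in full.

## 2. Proof of Lemma 1

Let $x\in[p/2,p]$, let $G=G(n,x)$ have vertex set $[n]$, and let $P(x)>0$ be the probability that $G$ is $K_r$-free. For $B\subseteq[n]$, write $G+B$ for the graph obtained from $G$ by making $B$ a clique.

Call $B$ **pivotal** if $G+B$ has an $r$-clique and all of its $r$-cliques contain $B$. This event does not depend on the pairs inside $B$. By symmetry, its probability is the same for all sets $B$ of size $i$; call it $\pi_i$. A pivotal set has at most $r$ vertices.

**Step 1: large pivotal sets are much rarer than pivotal pairs.** Let $C$ be the intersection of all $r$-cliques of $G$, with $C=\emptyset$ if there are none. For $i\ge2$, we have $[i]\subseteq C$ exactly when $[i]$ is both pivotal and a clique of $G$. Hence
$$
\mathbb P([i]\subseteq C)=x^{\binom i2}\pi_i .
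$$
Let $2\le i<r$. If $[i]\subseteq C$, then at most $r-i$ of the other $n-i$ vertices lie in $C$. So, by symmetry,
$$
\mathbb P([i+1]\subseteq C)\le\frac{r-i}{n-i}\,\mathbb P([i]\subseteq C)\le\frac rn\,\mathbb P([i]\subseteq C).
$$
Since $nx^i\ge n(p/2)^r\ge4r^3$, this gives
$$
\pi_{i+1}\le\frac r{nx^i}\,\pi_i\le\frac{\pi_i}{4r^2}. \tag{2}
$$

**Step 2: a $K_r$-free graph has many pivotal sets.** Suppose that $G$ is $K_r$-free. We claim that every $r$-set $A$ contains a pivotal set that is not a clique of $G$.

Since $G+A$ has an $r$-clique, there is an inclusion-minimal $B\subseteq A$ such that $G+B$ has one. Then $G+B\ne G$, so $B$ is not a clique of $G$. Every $r$-clique $Q$ of $G+B$ is also a clique of $G+(B\cap Q)$, so $B\subseteq Q$ by minimality. This proves the claim.

It follows that $[2r]$ contains at least $r+1$ pivotal non-cliques. Otherwise, deleting one vertex from each would leave at least $r$ vertices containing none.

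Now take expectations over $G=G(n,x)$. A given $i$-set fails to be a clique with probability at most $\binom i2(1-x)$, independently of whether it is pivotal. Therefore
$$
(r+1)P(x)\le(1-x)\sum_{i=2}^r\binom{2r}i\binom i2\pi_i .
$$
We have $\binom{2r}i\binom i2=\binom{2r}2\binom{2r-2}{i-2}\le\binom{2r}2(2r)^{i-2}$, and (2) gives $\pi_i\le(2r)^{-2(i-2)}\pi_2$. Hence
$$
(r+1)P(x)\le(1-x)\binom{2r}2\pi_2\sum_{j\ge0}(2r)^{-j}=2r^2(1-x)\pi_2. \tag{3}
$$

**Step 3: integrate.** A pair $e$ is pivotal exactly when $G+e$ contains $K_r$ and $G-e$ does not. So
$$
P'(x)=-\binom n2\pi_2 .
$$
This is the Margulis–Russo formula. To verify it, give each pair $e$ its own probability $x_e$. The probability of being $K_r$-free is affine in $x_e$, with slope $-\mathbb P(e\text{ is pivotal})$, and the chain rule gives the formula.

By (3) and the inequality $(n-1)(r+1)\ge nr$,
$$
\frac{P'(x)}{P(x)}\le-\frac{n(n-1)(r+1)}{4r^2(1-x)}\le-\frac{n^2}{4r(1-x)}.
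$$
Integrate from $p/2$ to $p$. Since $P(p/2)\le1$ and $1-p/2\ge\sqrt{1-p}$, we obtain
$$
P(p)\le\Big(\frac{1-p}{1-p/2}\Big)^{n^2/(4r)}\le(1-p)^{n^2/(8r)}. \qquad\blacksquare
$$

## 3. Proof of Theorem 2

Put $k=s+t-2$ and $\lambda=2et/s$. Call a graph **rich** if every set of $n$ vertices contains both an $s$-clique and an independent $t$-set.

### Reduction to graphs

**Lemma 3** (Tran [11]). *For $N\ge n$, the property defining $f_k(n,s,t)$ fails for $N$ if and only if there is a rich graph on $[N]$.*

*Proof.* Given a colouring, let $\mathcal S$ be the family of $s$-sets lying in no red $k$-set. Let $\mathcal T$ be the family of $t$-sets lying in no blue $k$-set. The colouring violates the property exactly when every $n$-set contains a member of $\mathcal S$ and a member of $\mathcal T$.

Take such a colouring. Any $S\in\mathcal S$ and $T\in\mathcal T$ share at most one vertex. Otherwise $S\cup T$ would lie in a $k$-set, which could be neither red nor blue. Join two vertices if they lie in a common member of $\mathcal S$. The members of $\mathcal S$ are then cliques and the members of $\mathcal T$ are independent, so the graph is rich.

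Conversely, given a rich graph, colour a $k$-set blue if it contains an $s$-clique, and red otherwise. Every $s$-clique belongs to $\mathcal S$. Every independent $t$-set belongs to $\mathcal T$, because its union with an $s$-clique has at least $s+t-1>k$ vertices. So the colouring violates the property. $\blacksquare$

### The lower bound

Let $p=\lambda^{-1/3}$, so that $p\le(2e)^{-1/3}<3/5$. Using $et/s\le e^{t/s}$, we have
$$
\Big(\frac2p\Big)^s=\Big(\frac{16et}s\Big)^{s/3}\le(16e)^{t/3}<5^t
\qquad\text{and}\qquad
\Big(\frac2{1-p}\Big)^t<5^t .
$$
Thus Lemma 1 applies to $G(n,p)$ with $r=s$, and to its complement with $r=t$.

The inequality $\ln y\le y/e$ at $y=p^{-2}$ gives $\ln(1/p)\le1/(2ep^2)=pt/s$. Hence
$$
(1-p)^{1/s}\le e^{-p/s}\le p^{1/t}.
$$

Let $n\le N\le\lambda^{n/(24t)}$. By Lemma 1 and the union bound, the probability that $G(N,p)$ is not rich is at most
$$
\binom Nn\Big((1-p)^{n^2/(8s)}+p^{n^2/(8t)}\Big)
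\le\frac{2N^n}{n!}\,\lambda^{-n^2/(24t)}\le\frac2{n!}<1 .
$$
By Lemma 3, the defining property fails for every such $N$. It fails trivially for $N<n$. Therefore $f_k(n,s,t)>\lambda^{n/(24t)}$.

### The upper bound

Let $a=\lfloor2n/t\rfloor$ and $b=\lfloor2n/s\rfloor$, and take any graph on $N=\binom{a+b}a+2n$ vertices. Repeatedly remove a clique of size $a+1$ or an independent set of size $b+1$. Stop as soon as the removed cliques cover at least $n$ vertices, or the removed independent sets do. Until then, fewer than $2n$ vertices have been removed, so the Erdős–Szekeres bound allows another step.

Note that $(t-1)(a+1)\ge n$ and $(s-1)(b+1)\ge n$. So we obtain $n$ vertices covered either by at most $t-1$ cliques or by at most $s-1$ independent sets. In the first case they contain no independent $t$-set, and in the second they contain no $s$-clique. The graph is not rich, and Lemma 3 gives $f_k(n,s,t)\le N$.

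The binomial theorem gives $\binom{a+b}a(s/t)^a\le(1+s/t)^{a+b}$. Hence
$$
\binom{a+b}a\le\Big(1+\frac ts\Big)^a\Big(1+\frac st\Big)^b\le\Big(\frac{2t}s\Big)^{2n/t}e^{2n/t}=\lambda^{2n/t}.
$$
Finally, $n\ge t^2$ implies $\lambda^{n/t}\ge4^{\sqrt n}\ge2\sqrt n$. Therefore $N\le2\lambda^{2n/t}\le\lambda^{3n/t}$, which completes the proof of Theorem 2. $\blacksquare$

## 4. A remark on the range

When $s=t$, the range $t\le\frac13\log n$ is best possible up to the constant. Alon and Sudakov [2] proved the following for $2t\le n<M/2$. If every $n$ vertices of an $M$-vertex graph contain an independent $t$-set, then the graph has an independent set of size $\Omega\big(t\log(M/n)/\log(n/t)\big)$.

In a rich graph with $s=t$, any $t-1$ independent sets cover fewer than $n$ vertices. Removing independent sets of the above size one at a time, as observed in [1], therefore gives
$$
\log f_{2t-2}(n,t,t)=O\Big(\log n+\frac{n\log n}{t^2}\Big).
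$$
So, for a sufficiently large constant $K$ and all large $n$, the lower bounds in (1) and Theorem 2 fail at $s=t=\lceil K\log n\rceil$.

## References

1. N. Alon, M. Bucić and B. Sudakov, *Large cliques and independent sets all over the place*, arXiv:2004.04718.
2. N. Alon and B. Sudakov, *On graphs with subgraphs of large independence numbers*, arXiv:0706.4099.
3. J. Balogh, N. Bushaw, M. Collares, H. Liu, R. Morris and M. Sharifzadeh, *The typical structure of graphs with no large cliques*, Combinatorica 37 (2017), 617–632.
4. J. Balogh and W. Samotij, *An efficient container lemma*, Discrete Analysis (2020), Paper No. 17.
5. M. Campos and X. Cheng, *Containers meets Park–Pham*, arXiv:2612.07914.
6. M. Campos and W. Samotij, *Towards an optimal hypergraph container lemma*, arXiv:2408.06617.
7. P. Erdős and P. O'Neil, *On a generalization of Ramsey numbers*, Discrete Math. 4 (1973), 29–35.
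8. P. Erdős and G. Szekeres, *A combinatorial problem in geometry*, Compositio Math. 2 (1935), 463–470.
9. J. Park and H. T. Pham, *A proof of the Kahn–Kalai conjecture*, J. Amer. Math. Soc. 37 (2024), 235–243.
10. L. Russo, *On the critical percolation probabilities*, Z. Wahrsch. Verw. Gebiete 56 (1981), 229–237.
11. T. Tran, *Two problems in graph Ramsey theory*, arXiv:2008.07367.
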